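\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\lk{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}

\title{Balanced Neighborly Manifolds and Ear Decomposition:\\ Two Short Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs, without computer or figures, of Zheng's results on the existence of balanced neighborly manifolds. A $6\times6$ matrix over $\Z_3$ yields a balanced 3-neighborly non-spherical 5-manifold with 18 vertices. Four hexagons on a torus yield balanced 2-neighborly triangulations of both $\Sp^3$ and $L(3,1)$ with 16 vertices. The same 3-sphere has a rank-selected subcomplex with no ear decomposition.
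\end{abstract}

\section{Introduction}

Neighborly spheres have the largest face numbers among simplicial spheres of given dimension and number of vertices \cite{St}. For the balanced complexes of Stanley \cite{St2}, whose vertices are properly colored with as few colors as the dimension permits, the corresponding condition is that all small sets of differently colored vertices be faces. Examples are scarce. Klee and Novik \cite{KN} gave one that triangulates a sphere bundle, and Zheng \cite{Z} found several more. Zheng also asked whether rank selection in a balanced sphere always produces a complex with an ear decomposition in the sense of Chari \cite{C}, and showed that it does not. Her main results are the following.

\begin{theorem}[Zheng]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] There is a balanced $3$-neighborly combinatorial $5$-manifold with $18$ vertices, three of each color, that is not a sphere.
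\item[(b)] Both $\Sp^3$ and the lens space $L(3,1)$ have balanced $2$-neighborly triangulations with $16$ vertices, four of each color.
\item[(c)] Some balanced $3$-sphere has a rank-selected subcomplex with no ear decomposition.
\end{enumerate}
\end{theorem}

In \cite{Z}, part (a) starts from the facet list of a 4-sphere in the census \cite{KL} and is verified by computer. Parts (b) and (c) use three separate complexes, each specified by drawings. Later, Venturello \cite{V} found further small balanced 3-manifolds by computer search, and Tam \cite{T} studied an algebraic version of the existence problem. We know of no other proof of Theorem \ref{main}. Ours uses two constructions.
\begin{itemize}
\item The 5-manifold is defined by one rule from a generalized Hadamard matrix. Its vertex link is the boundary of a hypersimplex with fifteen balls inserted, and the complement of a facet is homotopy equivalent to the suspension of $\R P^2$.
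\item The sphere and the lens space belong to one family, in which the topological type is read off from a $2\times2$ determinant. The sphere also proves (c), by a count of triangles.
\end{itemize}
The second construction develops an idea from \cite[Section 5]{Z}, where $L(3,1)$ is assembled from two solid tori, each made of two vertex stars that meet in two hexagons. What we add is a choice in the position of the hexagons. Zheng also proves two classification results: there is no balanced 2-neighborly 3-sphere with 12 vertices, and the balanced 2-neighborly 4-sphere with three vertices of each color is unique. We neither use nor reprove these.

Section 2 contains the definitions and the standard facts that we need. Parts (a), (b) and (c) are proved in Sections 3, 4 and 5, respectively.

\section{Basic definitions and tools}

A $(d-1)$-dimensional simplicial complex $\Delta$ is \emph{balanced} if its vertices are colored with $d$ colors so that adjacent vertices have different colors. A set of vertices is \emph{rainbow} if its colors are distinct, and $\Delta$ is \emph{balanced $k$-neighborly} if all rainbow sets of size at most $k$ are faces. A \emph{rank-selected subcomplex} is the subcomplex induced on the vertices whose colors lie in a given set. We write $\lk_\Delta w$ for the link of $w$ and $*$ for the join. A \emph{combinatorial manifold} is a complex whose vertex links are PL spheres.

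\begin{definition}
An \emph{ear decomposition} of a pure complex $N$ is a sequence of subcomplexes $N_1,\dots,N_m$ of dimension $\dim N$, with union $N$, in which $N_1$ is a sphere and each later $N_j$ is a ball meeting $N_1\cup\dots\cup N_{j-1}$ exactly in $\partial N_j$.
\end{definition}

Convex ear decompositions are a special case. We use three known facts.
\begin{enumerate}
\item[(F1)] Two PL $n$-balls that meet in a PL $(n-1)$-ball on the boundary of each form a PL $n$-ball. A PL homeomorphism between the boundaries of two PL balls extends to the balls \cite{RS}.
\item[(F2)] Place $n$ points in convex position in the plane, and identify the chord $rs$ with the vertex $\varepsilon_r+\varepsilon_s$ of the \emph{second hypersimplex} $\{y\in[0,1]^n:\sum y_r=2\}$. The sets of chords that pairwise meet, by crossing or at an endpoint, are the faces of a triangulation of this polytope \cite{DST}. We need only $n=5$.
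\item[(F3)] Glue two solid tori along their boundaries so that their meridians have algebraic intersection number $\pm p$. For $p=0,1,2,3$ the result is $\Sp^2\times\Sp^1$, $\Sp^3$, $\R P^3$, $L(3,1)$, respectively \cite[Chapter 9]{R}.
\end{enumerate}

\section{A balanced $3$-neighborly $5$-manifold with $18$ vertices}

Let $I=\{\infty\}\cup\Z_5$ be the set of colors and $I\times\Z_3$ the set of vertices. We identify a word $x\in\Z_3^I$ with the rainbow set $\{(c,x_c):c\in I\}$. Write $e_S$ for the indicator word of $S\subseteq I$, and $\one=e_I$. Consider the following matrix over $\Z_3$, with rows $H_r$ and columns both indexed by $\infty,0,\dots,4$:
\[
H=\begin{pmatrix}
0&0&0&0&0&0\\
0&0&1&2&2&1\\
0&1&0&1&2&2\\
0&2&1&0&1&2\\
0&2&2&1&0&1\\
0&1&2&2&1&0
\end{pmatrix}.
\]
It is a generalized Hadamard matrix \cite{Bu}:
\begin{center}
$(*)$\quad the difference of two distinct rows, or columns, takes each value twice.
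\end{center}

\begin{construction}
The 18 words $H_r+k\one$, where $r\in I$ and $k\in\Z_3$, are called \emph{blocks}. For a block $B$, let $K_B$ consist of all $S\subseteq I$ with $|S|\le2$, together with the triples on which $B'-B$ has entries $1,1,0$, in some order, for some block $B'$. Let $W$ be the balanced complex with facets
\[
B+e_S\qquad(B\text{ a block},\ S\in K_B).
\]
\end{construction}

For $r\in\Z_5$, the row $H_r$ equals $0,1,2$ on $\{\infty,r\}$, $\{r\pm1\}$, $\{r\pm2\}$, respectively. So for the zero block, the triangles of $K:=K_0$ are
\[
\{\infty,r-1,r+1\}\quad\text{and}\quad\{r-1,r,r+1\}\qquad(r\in\Z_5).
\]
Thus $K$ is the 6-vertex triangulation of $\R P^2$.

A \emph{symmetry} is a bijection $(c,t)\mapsto(\pi(c),t+g_c)$ of the vertices that permutes the blocks. Every symmetry is an automorphism of $W$. Adding $\one$ and rotating $\Z_5$ are examples. The symmetries of $H$ are well known (see \cite{GOP}); we prove what we need.

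\begin{lemma}\label{sym}
For every block $B$ and color $c$, some symmetry takes $B$ to $0$ and $c$ to $\infty$. In particular, $W$ is vertex-transitive.
\end{lemma}

\begin{proof}
Subtract $B$ from each row of $H$, and add constants to the rows so that column $c$ vanishes. This preserves $(*)$ and creates a zero row. It suffices to recover $H$ by permuting rows and columns, with $c$ going to $\infty$.

Delete the zero row and column. By $(*)$, each row and column of the remaining matrix $G$ has one $0$, two $1$'s and two $-1$'s. Put the zeros on the diagonal. Rows $r\ne s$ of $G$ agree in exactly one column, so outside columns $r,s$ they have equal signs once and opposite signs twice. The nonzero entries of each row have product $1$, and hence $G_{rs}=G_{sr}$. The $1$'s of $G$ therefore define a 2-regular graph on five vertices. This is a pentagon, and numbering it cyclically gives $H$.
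\end{proof}

We now describe the link of $w=(\infty,1)$. Call the six row indices \emph{nodes}, and pairs of nodes \emph{chords}. For $c\in\Z_5$, identify the vertex $(c,t)$ with the chord $\{r:H_{rc}=t\}$:
\[
(c,0)=\{\infty,c\},\qquad (c,1)=\{c\pm1\},\qquad (c,2)=\{c\pm2\}.
\]
Each of the 15 chords occurs once, and each color is a perfect matching of the nodes. Hence any four nodes span exactly one pair of chords of equal color.

The block $H_r+\one$ consists of $w$ and a set $P_r$ of five chords. The set $P_\infty$ is the pentagram on $\Z_5$. A symmetry that takes $H_r$ to $0$ and fixes the color $\infty$ fixes $w$ and permutes the rows. It therefore acts on chords by a permutation of the nodes, taking $r$ to $\infty$ and $P_r$ to $P_\infty$. So we may place the five nodes other than $r$ in convex position with $P_r$ as their pentagram. Define three kinds of complexes:
\begin{itemize}
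\item $\Sigma_r$ is the simplex on the five chords containing $r$;
\item $\Theta_r$ consists of the sets of chords avoiding $r$ that pairwise meet in this drawing;
\item $E_{rs}$ is generated by the two rainbow sets of five chords avoiding $r$ and $s$.
\end{itemize}

\begin{lemma}\label{link}
$\lk_Ww$ is the union of all the complexes $\Sigma_r$, $\Theta_r$ and $E_{rs}$.
\end{lemma}

\begin{proof}
The facets through $w$ have the form $H_r+\one+e_S$ with $\infty\notin S$, or $H_r+e_S$ with $\infty\in S$. By symmetry take $r=\infty$, so that $H_r=0$ and $S\in K$. Up to rotation there are eight choices of $S$. One of them gives $e_{\{\infty,0\}}=H_0+\one+e_{\{1,4\}}$, which is also of the first form. The others are as follows.
\[
\begin{array}{l|l|l}
\text{word}&\text{chords of colors }0,\dots,4&\text{facet of}\\\hline
\one&14,\ 02,\ 13,\ 24,\ 03&\Theta_\infty\\
\one+e_{\{0\}}&23,\ 02,\ 13,\ 24,\ 03&\Theta_\infty\\
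\one+e_{\{2,3\}}&14,\ 02,\ 04,\ 01,\ 03&\Theta_\infty\\
\one+e_{\{1,4\}}&14,\ 34,\ 13,\ 24,\ 12&E_{\infty0}\\
\one+e_{\{4,0,1\}}&23,\ 34,\ 13,\ 24,\ 12&E_{\infty0}\\
e_{\{\infty\}}&\infty0,\ \infty1,\ \infty2,\ \infty3,\ \infty4&\Sigma_\infty\\
e_{\{\infty,1,4\}}&\infty0,\ 02,\ \infty2,\ \infty3,\ 03&E_{14}
\end{array}
\]
In a pentagon, any two diagonals meet, a side meets all diagonals except the parallel one, and two sides meet only when adjacent. So the rotations of the first three lines are all the facets of $\Theta_\infty$. Both facets of $E_{\infty0}$ and the facet of $\Sigma_\infty$ appear as well, and symmetry gives the rest.
\end{proof}

\begin{lemma}\label{sphere}
$\lk_Ww$ is a PL $4$-sphere.
\end{lemma}

\begin{proof}
Let $Q$ be the second hypersimplex on the six nodes, a 5-polytope whose vertices are the chords. Its facets are the simplices $\Sigma_r$, given by $y_r=1$, and the hypersimplices $Q_r$, given by $y_r=0$. Each $O_{rs}=Q_r\cap Q_s$ is an octahedron, and all other proper faces are simplices. By (F2), $\Theta_r$ triangulates $Q_r$.

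The three axes of $O_{rs}$ are the pairs of disjoint chords avoiding $r$ and $s$. One pair, $mm'$, is monochromatic. The complex $\Theta_r$ divides $O_{rs}$ into four tetrahedra around the pair $pp'$ that crosses in its drawing. This pair lies in $P_r$, so it is rainbow. Likewise $\Theta_s$ uses a rainbow pair $qq'\subseteq P_s$. By $(*)$, $P_r$ and $P_s$ share only one chord, so the two pairs are different. Therefore
\[
E_{rs}=pp'qq'*\partial(mm').
\]
This is a 4-ball, and its boundary consists of the two triangulations
\[
pp'*\partial(qq')*\partial(mm')\qquad\text{and}\qquad\partial(pp')*qq'*\partial(mm')
\]
of $O_{rs}$, glued along $\partial O_{rs}$. Its interior faces contain $pp'qq'$ and belong to none of the other complexes in Lemma \ref{link}. So $\lk_Ww$ is obtained from $\partial Q$ by inserting $E_{rs}$ between $\Theta_r$ and $\Theta_s$, for every pair $r,s$.

These insertions preserve the PL type. Indeed, order the nodes and attach to $\Theta_r$, one at a time, the balls $E_{rs}$ with $s>r$. Each is attached along a boundary 3-ball, so by (F1) the result is a 4-ball $\Theta_r^+$. Replace the face $Q_r$ by $\Theta_r^+$, and for $r<s$ replace $O_{rs}$ by its triangulation in $\Theta_s$. Together with the simplex faces of $Q$, these PL balls form a cell decomposition of $\lk_Ww$ with the same face poset as $\partial Q$. Extending cell by cell with (F1) gives a PL homeomorphism to $\partial Q$.
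\end{proof}

\begin{theorem}\label{five}
$W$ is a balanced $3$-neighborly combinatorial $5$-manifold. It is simply connected and $H_2(W;\Z)=\Z_2$. In particular, it is not a sphere.
\end{theorem}

\begin{proof}
By Lemmas \ref{sym} and \ref{sphere}, $W$ is a combinatorial manifold. Two chords of different colors lie in some $\Sigma_r$ if they share a node, and in some $E_{rs}$ otherwise. So every rainbow triple through $w$ is a face, and by vertex-transitivity $W$ is balanced 3-neighborly.

The vertices $I\times\{2\}$ form a facet. Removing this closed facet changes neither $\pi_1$ nor $H_2$, and what remains deformation retracts to the subcomplex $Y$ induced on $I\times\{0,1\}$. Let $X$ be generated by the facets $e_S$ with $S\in K$. We claim that $Y$ is the union of $X$ and the simplex $\one$.

Let $F\in Y$ contain a vertex $(c,0)$, and put $S=\{c':(c',1)\in F\}$. We must show that $S\in K$. Using a symmetry that fixes the block $0$, we may assume $c=\infty$. After adding $\one$, we see that the chords $(c',2)$, $c'\in S$, form a face of $\lk_Ww$. These chords are sides of the pentagon $\Z_5$. If $S\notin K$, there are at least three of them and they are not just three consecutive sides. Then they cover all five nodes of $\Z_5$, and two of them do not meet. Lemma \ref{link} allows no such face, which proves the claim.

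Build $X$ by adding its facets in order of increasing $|S|$. For $S\neq\emptyset$, the facet $e_S$ meets the earlier ones in those of its faces that omit a vertex of $S\times\{1\}$. These faces form a cone with apex $(c,0)$, for any $c\notin S$. Hence $X$ is contractible. It meets the simplex $\one$ in a copy of $K$, so $Y$ is homotopy equivalent to the suspension of $\R P^2$. Thus $\pi_1(Y)$ is trivial and $H_2(Y;\Z)=\Z_2$.
\end{proof}

This proves Theorem \ref{main}(a).

\begin{remark}
The ball $X$ is the one that appears in the construction of Bier spheres \cite{BPSZ}. Each vertex link of $W$ has $6+6\cdot11+15\cdot2=102$ facets, so $W$ has 306. This count and the homology agree with Zheng's computations, although we have not compared facet lists. Since PL 5-manifolds are smoothable, Theorem \ref{five} and Barden's classification \cite{Ba} identify $W$ with the Wu manifold $SU(3)/SO(3)$.
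\end{remark}

\section{Balanced $2$-neighborly $3$-manifolds with $16$ vertices}

Let $\omega=e^{2\pi i/3}$, and tile the plane by equilateral triangles with vertex set $\Z[\omega]$. Let $T$ be the quotient by the ideal $\Lambda=2(1-\omega)\Z[\omega]$, which has $\Z$-basis $6,\ 2(\omega-1)$. Reduction modulo $2$ and modulo $1-\omega$ identifies the vertices of $T$ with $\F_4\times\Z_3$. We color them by the second coordinate.

The six units of $\Z[\omega]$ map bijectively onto $\F_4^\times\times\{\pm1\}$. Hence $T$ is a simplicial torus with 24 triangles, in which two vertices are adjacent exactly when they differ in both coordinates. The only rainbow pairs missing from $T$ are the edges of the four triangles $\{x\}\times\Z_3$. This torus is the $3\times4$ chessboard complex \cite{BLVZ}; Gaifullin \cite{G} used it to triangulate $\mathbb CP^2$.

For $x\in\F_4$ and $u=(u_0,u_1,u_2)\in\{1,\omega\}^3$, let $D(x,u)$ consist of the triangle $\{x\}\times\Z_3$ and the three triangles obtained from it by replacing one vertex $(x,i)$ with $(x+u_i,i)$. This is a disc, and it meets $T$ exactly in its boundary hexagon
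\[
C(x,u):\quad(x,0),\ (x+u_1,1),\ (x,2),\ (x+u_0,0),\ (x,1),\ (x+u_2,2).
\]
The hexagon lifts to a path with steps $u_1,u_1,u_0,u_0,u_2,u_2$. If $|u|$ denotes the number of entries of $u$ equal to $\omega$, its class in $H_1(T;\Z)=\Lambda$ is therefore
\begin{equation}\label{class}
2(u_0+u_1+u_2)=6+|u|\cdot2(\omega-1).
\end{equation}

\begin{construction}
Choose $u,v\in\{1,\omega\}^3$. Adding $1$ or $\omega$ interchanges the two halves $A=\{0,\omega^2\}$ and $A'=\{1,\omega\}$ of $\F_4$. So the two hexagons $C(x,u)$, $x\in A$, are disjoint and cover all 12 vertices. They are essential by \eqref{class}, and hence cut $T$ into two annuli. Capping each annulus with the two discs $D(x,u)$ gives 2-spheres $L_1$ and $L_2$. In the same way, the discs $D(y,v)$, $y\in A'$, give 2-spheres $L_3$ and $L_4$. With four new vertices $z_k$ of a fourth color, put
\[
M(u,v)=\bigcup_{k=1}^4z_k*L_k.
\]
\end{construction}

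\begin{theorem}\label{three}
$M(u,v)$ is balanced $2$-neighborly and has four vertices of each color. It triangulates $\Sp^2\times\Sp^1$, $\Sp^3$, $\R P^3$ or $L(3,1)$ according as $|u|$ and $|v|$ differ by $0$, $1$, $2$ or $3$.
\end{theorem}

\begin{proof}
The four discs supply the edges missing from $T$, and each $L_k$ contains every vertex of $T$. This gives the first statement.

The balls $z_1*L_1$ and $z_2*L_2$ meet in two disjoint discs, and their union has boundary $T$. So it is a solid torus with meridian $C(0,u)$. Likewise $z_3*L_3\cup z_4*L_4$ is a solid torus with meridian $C(1,v)$. The two solid tori meet exactly in $T$. By \eqref{class}, their meridians have coordinates $(1,|u|)$ and $(1,|v|)$ in a basis of $\Lambda$, so their intersection number is $\pm(|u|-|v|)$. Now apply (F3).
\end{proof}

This proves Theorem \ref{main}(b).

\begin{remark}
The spheres obtained here are not octahedral, nor even joins. A suspension has a color class of size two. In a balanced join of two cycles, two of the color classes induce a cycle, whereas here they induce $K_{4,4}$.
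\end{remark}

\section{A rank-selected subcomplex without ear decomposition}

Take $u=(\omega,1,1)$ and $v=(\omega,\omega,1)$, so that $M=M(u,v)$ is a 3-sphere. Let $N$ be the rank-selected subcomplex obtained by deleting $z_1,\dots,z_4$. It is the union of $T$ and the four discs. As in \cite[Section 6]{Z}, the obstruction is that certain unions of vertex stars are not bounded by spheres. For $M$ this can be seen by counting. All chains below have coefficients in $\Z_2$.

\begin{proposition}
$N$ has no ear decomposition.
\end{proposition}

\begin{proof}
Suppose that $N_1,\dots,N_m$ is one. Since $N$ is not a sphere, $m\ge2$. The circle $\partial N_2$ cuts $N_1$ into two discs. Taking these discs and $N_2$ two at a time gives three distinct 2-spheres in $N$ whose sum is zero. Each has at most 12 vertices, and so at most 20 triangles.

Every 2-cycle of $N$ bounds a 3-chain in the sphere $M$. No triangle of the cycle contains $z_k$, so the chain contains either all or none of the tetrahedra through $z_k$. Thus the cycle is a sum of some of the $L_k$. Since $L_1+L_2+L_3+L_4=0$, every nonzero cycle is one of the $L_k$ or one of
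\[
L_1+L_2,\qquad L_1+L_3,\qquad L_1+L_4.
\]
Three distinct $L_k$ do not sum to zero, so one of our spheres is in this list. We show that each cycle in the list has more than 20 triangles.

The cycle $L_1+L_2=T$ has 24. Each of the other two consists of the 16 triangles of the discs and a set $R$ of triangles of $T$, where $\partial R$ is the sum of the four hexagons. Every edge of a hexagon joins some $(x,j)$ to some $(y,i)$, with $x\in A$, $y\in A'$ and $i\ne j$. Such an edge lies in $C(x,u)$ when $x+y=u_i$, lies in $C(y,v)$ when $x+y=v_j$, and lies in no other hexagon. As $x+y\in\{1,\omega\}$, the edge belongs to $\partial R$ exactly when $u_i\ne v_j$, that is, when
\[
(i,j)\in\{(0,2),\ (1,0),\ (2,0),\ (2,1)\}.
\]
There are four choices of $(x,y)$, so $\partial R$ has 16 edges. Hence $R$ has at least six triangles and the cycle has at least 22, a contradiction.
\end{proof}

This proves Theorem \ref{main}(c).

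\end{document}
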